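\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tanf}{\mathsf{T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title[A short proof of the volume distortion formula]{A short proof of the volume distortion formula for Hamiltonian dynamics}
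\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Agrachev, Barilari and Paoli on the distortion of a smooth volume along an ample and equiregular extremal of an affine control system with quadratic cost. We regard the Jacobian of the exponential map as a function of both the initial and the final time, divide out its zero on the diagonal, and take the logarithm. The volume geodesic derivative is a first derivative of the resulting function, and the Ricci curvature is three times its mixed second derivative. The expansion follows by integration, with no canonical frame and no combinatorial identity.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a Riemannian manifold $M$ of dimension $n$ with a volume $\mu=e^{\psi}\mathrm{vol}$, and a geodesic $\g(t)=\exp_{x_0}(tv)$. Measured with $\mu$, the Jacobian of the map $v\mapsto\exp_{x_0}(tv)$ is
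\begin{equation}\label{eq:riem}
t^n\,e^{\psi(\g(t))}\left(1-\frac16\mathrm{Ric}(v,v)\,t^2+O(t^3)\right).
\end{equation}
The three factors record the dimension, the choice of the volume, and the curvature.

Agrachev, Barilari and Paoli \cite{ABP} showed that this splitting persists for all Hamiltonians of the form
\begin{equation}\label{eq:H}
H(x,p)=\frac12\sum_{a=1}^k\la p,X_a(x)\ra^2+\la p,X_0(x)\ra+\frac12Q(x),\qquad (x,p)\in T^*M,
\end{equation}
and in particular for sub-Riemannian geodesic flows. Here $Q$ is a smooth function, $X_0,\dots,X_k$ are smooth vector fields, and $X_1,\dots,X_k$ are pointwise independent.

To state their result, let $\pi:T^*M\to M$ be the projection. Fix $\lam\in T^*_{x_0}M$ and put $\lam(t)=e^{t\vec H}(\lam)$ and $\g(t)=\pi(\lam(t))$. A volume form $\mu$ on $M$ has a dual volume form $\mu^*_\lam$ on the vertical space $\V_\lam=T_\lam(T^*_{x_0}M)\simeq T^*_{x_0}M$. The Jacobian $W_\lam(t)$ of the exponential map is defined by
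\begin{equation}\label{eq:W}
(\pi\circ e^{t\vec H})^*\mu\big|_{\V_\lam}=W_\lam(t)\,\mu^*_\lam .
\end{equation}
The dimension in \eqref{eq:riem} is replaced by an integer $\calN(\lam)$, and the Ricci tensor by the trace of the curvature operator $\calR_\lam$ of \cite{ABR}. Both are recalled in Section~\ref{s:setting}. The derivative of $\psi$ is replaced by the \emph{volume geodesic derivative}
\begin{equation}\label{eq:rho}
\rho(\lam)=\frac{d}{dt}\bigg|_{t=0}\log\left(t^{-\calN(\lam)}W_\lam(t)\right).
\end{equation}
Our purpose is to give a direct proof of the main theorem of \cite{ABP}.

\begin{theorem}[Agrachev--Barilari--Paoli]\label{t:main}
Suppose that $\g$ is ample and equiregular, and let $\mu$ be any smooth volume form. Then $\rho(\lam(s))$ is well defined, and there is $C_\lam>0$ such that, as $t\to0^+$,
\begin{equation}\label{eq:main}
(\pi\circ e^{t\vec H})^*\mu\big|_{\V_\lam}
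=C_\lam\,t^{\calN(\lam)}\,e^{\int_0^t\rho(\lam(s))ds}
\left(1-\frac{\tr\calR_\lam}{6}\,t^2+O(t^3)\right)\mu^*_\lam .
\end{equation}
The whole factor in parentheses is independent of $\mu$.
\end{theorem}

The idea is to let the initial time move too. We write $\calN=\calN(\lam)$ and
\begin{equation}\label{eq:f}
W(s,t):=W_{\lam(s)}(t-s)=(t-s)^{\calN}e^{f(s,t)},
\end{equation}
and show that $f$ is smooth up to the diagonal. Let $\partial_1,\partial_2$ denote the derivatives in the first and second variable. Then
\[
\partial_2f(s,s)=\rho(\lam(s)),\qquad \partial_1\partial_2f(0,0)=\frac13\tr\calR_\lam .
\]
The first identity is the definition of $\rho$, and the second comes from differentiating the logarithm of a determinant. Integrating $\partial_1\partial_2f$ over a triangle of area $t^2/2$ gives \eqref{eq:main}.

\subsection{The leading constant and the invariant $\rho$}
The proof does not need the value of $C_\lam$, but the explicit formulas of \cite{ABP} follow from it with little extra work. Let $d_1,\dots,d_m$ be the heights of the columns of the Young diagram of $\g$. Let $e^{g_\lam(t)}$ be the $\mu$-volume of a unit cube of the graded tangent space at $\g(t)$ (see Section~\ref{s:flag}).

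\begin{prop}\label{p:constant}
Under the assumptions of Theorem~\ref{t:main},
\[
\rho(\lam(t))=\dot g_\lam(t),\qquad C_\lam=\kappa\,e^{2g_\lam(0)},\qquad
\kappa:=\prod_{i=1}^m\left(\frac{((i-1)!)^2}{(2i-2)!\,(2i-1)!}\right)^{d_i}.
\]
\end{prop}

\begin{remark}
The number $\kappa$ is the constant of \cite[Remark 8.2]{ABP}, with the product taken over the columns of the diagram instead of the rows. By \eqref{eq:W}, doubling $\mu$ multiplies $C_\lam$ by $4$. The assertion in \cite{ABP} that $C_\lam$ depends only on the diagram must therefore be read with the normalization $g_\lam(0)=0$.
\end{remark}

\subsection{On the relation with earlier work}
The proof in \cite{ABP}, which is the only earlier one we know in this generality, uses the canonical frame of Zelenko and Li \cite{ZL} and the expression of $\calR_\lam$ in that frame \cite[Section 7.4]{ABR}. The Jacobi fields are expanded entry by entry. The coefficient of $t^2$ is then identified by inverting a matrix of factorials and proving two binomial identities by means of generalized Hilbert matrices. None of these steps is used here.

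The separate ingredients of our argument have precedents. The closest is the work of Agrachev and Zelenko \cite[Section 4]{AZ}, summarized in \cite[Section 2.1]{Z}. For a curve of matrices $G$ representing a curve of constant weight $\calN$ in a Grassmannian, they introduced the generating function
\[
\partial_s\partial_t\log\frac{\det(G(t)-G(s))}{(t-s)^{\calN}},
\]
related it to the trace of an infinitesimal cross-ratio, and took its diagonal value as a generalized Ricci curvature. Our $\partial_1\partial_2f$ is this function, and Lemma~\ref{l:mixed} is their identity expressed through the geodesic cost.

The link between that cost and the Jacobi curve is due to Agrachev, Barilari and Rizzi, as is the order of vanishing of $W_\lam$ \cite[Chapter 6]{ABR}. We reprove the latter by the classical rescaling of a controllability Gramian. See \cite{TZ} and its references for this rescaling and, in the autonomous single-input case, for the factors of $\kappa$. For linear systems with constant coefficients, Barilari and Paoli \cite{BP} expanded the determinant of the Gramian in terms of traces of curvature invariants.

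What we add is the observation that $\rho$ and $\tr\calR_\lam$ are derivatives of one function $f$. As a result, the general theorem can be proved without computing either of them.

\subsection{Structure of the paper}
Section~\ref{s:setting} recalls the definitions. Section~\ref{s:jacobi} contains three lemmas on $W$, from which Theorem~\ref{t:main} is deduced in Section~\ref{s:proof}. Appendix~\ref{a:constant} proves Proposition~\ref{p:constant}. For completeness, Appendix~\ref{a:cost} proves the standard property of the cost that underlies the definition of $\calR_\lam$.

\section{General setting}\label{s:setting}

The Hamiltonian \eqref{eq:H} comes from the optimal control problem
\begin{equation}\label{eq:ocp}
\dot x=X_0(x)+\sum_{a=1}^ku_aX_a(x),\qquad \frac12\int_0^t\left(|u|^2-Q(x)\right)d\tau\to\min .
\end{equation}
A \emph{geodesic} is the projection of an integral curve of $\vec H$. It solves the differential equation in \eqref{eq:ocp} with $u_a=\la p,X_a(x)\ra$. The fields $X_1,\dots,X_k$ are declared to be an orthonormal frame of the distribution $\calD$ that they span. The bracket condition imposed in \cite{ABP} will not be needed, since ampleness of the given geodesic $\g:[0,T]\to M$ suffices.

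\subsection{Geodesic flag and symbol}\label{s:flag}
Let $\tanf=X_0+\sum_av_aX_a$ be a smooth field with $\tanf(\g(t))=\dot\g(t)$. The Lie derivative in the direction of $\tanf$ acts on vector fields $Z(t)$ along $\g$. In coordinates it is
\begin{equation}\label{eq:L}
\calL Z=\dot Z-(\partial_x\tanf)\,Z .
\end{equation}
One may also let the functions $v_a$ depend on $t$, and take \eqref{eq:L} as the definition.

\begin{definition}
The \emph{flag} of $\g$ is given by $\calF^0_t=\{0\}$ and
\[
\calF^i_t=\spn\{(\calL^jX_a)(t)\mid 0\le j<i,\ 1\le a\le k\}\subset T_{\g(t)}M .
\]
The geodesic is \emph{equiregular} if the numbers $d_i=\dim\calF^i_t/\calF^{i-1}_t$ are independent of $t$. It is \emph{ample} if, at each $t$, one has $\calF^m_t=T_{\g(t)}M$ for some $m$. When both conditions hold, the \emph{Young diagram} of $\g$ has columns of heights $d_1,\dots,d_m$, and
\[
\calN(\lam)=\sum_{i=1}^m(2i-1)\,d_i .
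\]
\end{definition}

By the Leibniz rule, using all sections of $\calD$ in place of the $X_a$ gives the same flag, and $\calL^{i-1}$ induces a surjective linear map
\[
L_i(t):\calD_{\g(t)}\to\calF^i_t/\calF^{i-1}_t .
\]
These maps form the \emph{symbol} of $\g$. They give each $\calF^i_t/\calF^{i-1}_t$ the Euclidean norm $|w|=\min\{|v|: L_i(t)v=w\}$. We set $e^{g_\lam(t)}=|\mu(e_1,\dots,e_n)|$, where $e_1,\dots,e_n$ is any basis of $T_{\g(t)}M$ that is adapted to the flag and induces an orthonormal basis in each quotient. The function $g_\lam$ is used only in Proposition~\ref{p:constant}.

\subsection{Geodesic cost and curvature}
As in \cite[Chapter 2]{ABR}, fix a relatively compact open neighborhood $M'$ of $x_0$. Let $S_t(x,y)$ be the infimum of the cost \eqref{eq:ocp} over the trajectories in $M'$ going from $x$ to $y$ in time $t$. The \emph{geodesic cost} is $c_t(x)=-S_t(x,\g(t))$. Its differential at $x$ is the initial covector of the geodesic from $x$ to $\g(t)$. The precise statement follows (cf.\ \cite[Theorem 4.2]{ABR}; a proof is in Appendix~\ref{a:cost}).

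\begin{lemma}\label{l:cost}
There is $\eps>0$, locally uniform in $\lam$, with the following property. If $0<t_0<\eps$ and $W_\lam(t_0)\ne0$, then $(t,x)\mapsto c_t(x)$ is smooth near $(t_0,x_0)$, and there
\begin{equation}\label{eq:cost}
d_{x_0}c_t=\lam,\qquad \pi\circ e^{t\vec H}(d_xc_t)=\g(t).
\end{equation}
\end{lemma}

Thus $x_0$ is a critical point of $\partial_tc_t$. The Hessian of $\partial_tc_t$ at $x_0$, restricted to $\calD_{x_0}$, corresponds to a symmetric operator $\calQ_\lam(t)$ on $\calD_{x_0}$. For an ample geodesic, the \emph{curvature} $\calR_\lam$ is defined in \cite[Theorem A]{ABR} through the expansion
\begin{equation}\label{eq:R}
\calQ_\lam(t)=\frac1{t^2}\,\mathcal I_\lam+\frac13\,\calR_\lam+O(t),\qquad t\to0^+ .
\end{equation}
We use \eqref{eq:R} only as a definition: $\frac13\tr\calR_\lam$ is the constant term in the expansion of $\tr\calQ_\lam(t)$. The existence of this scalar expansion comes out of our proof.

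\section{Jacobi fields and the two-time Jacobian}\label{s:jacobi}

From now on $\g$ is ample and equiregular. Times range over an interval $[0,\eps]$, which we shrink when necessary.

Choose coordinates centered at $x_0$ in which $\mu=dx_1\wedge\dots\wedge dx_n$. To obtain them from any chart, replace $x_1$ by a primitive in $x_1$ of the density of $\mu$. After a linear change of determinant one, each $\calF^i_0$ is spanned by the first $d_1+\dots+d_i$ coordinate vectors. In the associated coordinates $(x,p)$ on $T^*M$ we have $\mu^*=dp_1\wedge\dots\wedge dp_n$, and so
\[
W(s,t):=W_{\lam(s)}(t-s)=\det\frac{\partial x(t)}{\partial p(s)} .
\]
This is a smooth function on $[0,\eps]^2$.

Let $X(t)$ be the $n\times k$ matrix with columns $X_1(\g(t)),\dots,X_k(\g(t))$, and set
\[
A(t)=\frac{\partial x(t)}{\partial x(0)},\qquad B(t)=\frac{\partial x(t)}{\partial p(0)},\qquad G=A^{-1}B,\qquad Y=A^{-1}X .
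\]
The columns of $A$ and $B$ are Jacobi fields along $\g$. Since $A(0)=\mathbb I$ and $B(0)=0$, we have $\det A>0$ on $[0,\eps]$ and $G(0)=0$.

\subsection{Reduction to a Gramian}

\begin{lemma}\label{l:gram}
We have $\dot G=YY^\top$ and
\begin{equation}\label{eq:factor}
W(s,t)=\det A(s)\,\det A(t)\,\det\big(G(t)-G(s)\big).
\end{equation}
\end{lemma}

\begin{proof}
The differential $\Phi(t)$ of $e^{t\vec H}$ at $\lam$ is a symplectic matrix, so
\[
\Phi=\begin{pmatrix}A&B\\ *&*\end{pmatrix},\qquad
\Phi^{-1}=\begin{pmatrix}*&-B^\top\\ *&A^\top\end{pmatrix}.
\]
The upper right block of $\Phi(t)\Phi(s)^{-1}$ is therefore
\[
\frac{\partial x(t)}{\partial p(s)}=B(t)A(s)^\top-A(t)B(s)^\top=A(t)\big(G(t)-G(s)^\top\big)A(s)^\top .
\]
It vanishes at $t=s$. Hence $G$ is symmetric, and \eqref{eq:factor} follows. By Hamilton's equations, its $t$-derivative at $t=s$ is $\partial_p^2H=XX^\top$. Hence $A\dot GA^\top=XX^\top$.
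\end{proof}

\subsection{The order of vanishing}

\begin{lemma}\label{l:order}
There is $C_\lam>0$ such that $W_\lam(t)=t^{\calN}\big(C_\lam+O(t)\big)$.
\end{lemma}

\begin{proof}
We first read the flag from the derivatives of $Y$. Hamilton's equation for $x$ can be written as
\[
\dot x=\tanf+\sum_a\big(\la p,X_a\ra-v_a\big)X_a .
\]
The coefficients in parentheses vanish along $\lam(t)$, because the $X_a$ are independent. Linearizing gives $\dot A=(\partial_x\tanf)A+XU$ for a smooth $k\times n$ matrix $U(t)$. By \eqref{eq:L},
\[
AY^{(j+1)}=\calL\big(AY^{(j)}\big)-XUY^{(j)},\qquad j\ge0 .
\]
Since $AY=X$, induction and the Leibniz rule show that the columns of $AY^{(j)}-\calL^jX$ are combinations, with smooth coefficients, of the fields $\calL^lX_a$ with $l<j$. In particular, column by column,
\begin{equation}\label{eq:jets}
Y^{(j)}(0)\equiv(\calL^jX)(0)\mod\calF^j_0 .
\end{equation}

Split the rows of $Y$ into blocks $Y_1,\dots,Y_m$ of heights $d_1,\dots,d_m$. By \eqref{eq:jets} and the choice of coordinates, $Y_i^{(j)}(0)=0$ for $j<i-1$. Moreover $L_i:=Y_i^{(i-1)}(0)$ is the matrix of the surjection $L_i(0)$, so it has rank $d_i$. Uniformly in $\tau\in[0,1]$, we then have
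\[
Y_i(t\tau)=t^{i-1}\big(\widehat Y_i(\tau)+O(t)\big),\qquad \widehat Y_i(\tau):=\frac{\tau^{i-1}}{(i-1)!}\,L_i .
\]
Let $\widehat Y$ be the matrix with row blocks $\widehat Y_i$, and let $\Delta_t$ be the diagonal matrix equal to $t^{i-1}\mathbb I$ on the $i$-th block. Lemma~\ref{l:gram} gives
\[
G(t)=t\int_0^1Y(t\tau)Y(t\tau)^\top d\tau=t\,\Delta_t\big(\widehat G+O(t)\big)\Delta_t,\qquad
\widehat G:=\int_0^1\widehat Y\widehat Y^\top d\tau .
\]
The matrix $\widehat G$ is positive definite. Indeed, if $\xi^\top\widehat G\xi=0$, then the polynomial $\sum_i\tau^{i-1}\xi_i^\top L_i/(i-1)!$ vanishes identically. Thus $\xi_i^\top L_i=0$, and $\xi_i=0$, for every $i$.

Finally $t^n(\det\Delta_t)^2=t^{\calN}$ and $\det A(t)=1+O(t)$. The lemma follows from \eqref{eq:factor} at $s=0$, with $C_\lam=\det\widehat G$.
\end{proof}

\subsection{Curvature as a mixed derivative}

\begin{lemma}\label{l:mixed}
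For small $t>0$ we have $\tr\calQ_\lam(t)=(\partial_1\partial_2\log W)(0,t)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:order}, $W_\lam(t)>0$, so $G(t)$ is invertible and Lemma~\ref{l:cost} applies. Differentiating the second identity of \eqref{eq:cost} at $x_0$ gives $A(t)+B(t)\,\partial_x^2c_t(x_0)=0$. Hence
\[
\partial_x^2c_t(x_0)=-G(t)^{-1},\qquad \partial_x^2\partial_tc_t(x_0)=G(t)^{-1}\dot G(t)G(t)^{-1}.
\]
The columns of $X(0)$ are an orthonormal basis of $\calD_{x_0}$, and $X(0)X(0)^\top=\dot G(0)$. Therefore
\begin{align*}
\tr\calQ_\lam(t)&=\tr\big(G(t)^{-1}\dot G(t)\,G(t)^{-1}\dot G(0)\big)\\
&=\partial_s\big|_{s=0}\tr\big((G(t)-G(s))^{-1}\dot G(t)\big)\\
&=\partial_s\big|_{s=0}\,\partial_t\log\det\big(G(t)-G(s)\big).
\end{align*}
The other two factors in \eqref{eq:factor} depend on one variable each, so they do not contribute to $\partial_1\partial_2\log W$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

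\begin{proof}[Proof of Theorem~\ref{t:main}]
By equiregularity, $\calN(\lam(s))=\calN$ for all $s$. Lemma~\ref{l:order}, applied to $\lam(s)$, says that $W(s,\cdot)$ vanishes to order exactly $\calN$ at $s$. By Taylor's formula,
\[
W(s,t)=(t-s)^{\calN}\int_0^1\frac{(1-\theta)^{\calN-1}}{(\calN-1)!}\,(\partial_2^{\calN}W)\big(s,s+\theta(t-s)\big)\,d\theta .
\]
The integral is smooth in $(s,t)$ and equals $C_{\lam(s)}>0$ at $t=s$. So, for $\eps$ small, \eqref{eq:f} holds with $f$ smooth on $[0,\eps]^2$. In particular the derivative \eqref{eq:rho} exists at $\lam(s)$, and
\begin{equation}\label{eq:diag}
f(s,s)=\log C_{\lam(s)},\qquad \partial_2f(s,s)=\rho(\lam(s)).
\end{equation}
Since $\partial_s\partial_t\log(t-s)=(t-s)^{-2}$, Lemma~\ref{l:mixed} reads
\begin{equation}\label{eq:trQ}
\tr\calQ_\lam(t)=\frac{\calN}{t^2}+\partial_1\partial_2f(0,t).
\end{equation}
Comparing with \eqref{eq:R}, we get $\partial_1\partial_2f(0,0)=\frac13\tr\calR_\lam$.

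Now integrate the identity
\[
\partial_2f(0,\tau)=\partial_2f(\tau,\tau)-\int_0^\tau\partial_1\partial_2f(s,\tau)\,ds
\]
over $\tau\in[0,t]$ and exponentiate. By \eqref{eq:diag}, the result is
\begin{equation}\label{eq:exact}
W_\lam(t)=C_\lam\,t^{\calN}\,e^{\int_0^t\rho(\lam(\tau))d\tau}\,
\exp\left(-\int_0^t\!\!\int_0^\tau\partial_1\partial_2f(s,\tau)\,ds\,d\tau\right).
\end{equation}
The double integral equals $\frac{t^2}{2}\cdot\frac13\tr\calR_\lam+O(t^3)$, which proves \eqref{eq:main}.

Finally, by \eqref{eq:W}, replacing $\mu$ with $\pm e^\psi\mu$ adds $\psi(\g(s))+\psi(\g(t))$ to $f(s,t)$. This leaves $\partial_1\partial_2f$, and hence the last factor of \eqref{eq:exact}, unchanged.
\end{proof}

\begin{remark}
Identity \eqref{eq:exact} has no error term. Applying \eqref{eq:trQ} to $\lam(s)$ shows that, for small $t$, the factor in parentheses in \eqref{eq:main} is exactly
\[
\exp\left(-\int_0^t\!\!\int_0^\tau\left[\tr\calQ_{\lam(s)}(\tau-s)-\frac{\calN}{(\tau-s)^2}\right]ds\,d\tau\right).
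\]
\end{remark}

\appendix

\section{Proof of Proposition \ref{p:constant}}\label{a:constant}

We compute $C_\lam=\det\widehat G$, in the notation of Lemma~\ref{l:order}. First we check that $\ker L_i\subset\ker L_{i+1}$. By equiregularity the spaces $\calF^j_t$ form smooth bundles along $\g$, and $\calL$ maps sections of $\calF^j$ to sections of $\calF^{j+1}$. Since $L_i(t)$ has constant rank, any $v\in\ker L_i(0)$ extends to a smooth section $Z(t)\in\ker L_i(t)$. Then $\calL^{i-1}Z$ is a section of $\calF^{i-1}$, so $\calL^iZ$ is a section of $\calF^i$. This means that $v\in\ker L_{i+1}(0)$.

Consequently, for $j<i$, the rows of $L_i$ are combinations of the rows of $L_j$. By adding to the block $\widehat Y_i$ constant left multiples of the earlier blocks, we can therefore replace $\tau^{i-1}$ with any monic polynomial of degree $i-1$. This does not change $\det\widehat G$. We choose the monic Legendre polynomials on $[0,1]$, which satisfy
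\[
P_j(\tau)=\frac{j!}{(2j)!}\,\frac{d^j}{d\tau^j}(\tau^2-\tau)^j,\qquad
\int_0^1P_jP_l\,d\tau=\frac{(j!)^4}{(2j)!\,(2j+1)!}\,\delta_{jl}.
\]
The Gram matrix becomes block diagonal, and
\[
C_\lam=\prod_{i=1}^m\det\left(\frac{((i-1)!)^2}{(2i-2)!\,(2i-1)!}\,L_iL_i^\top\right)=\kappa\prod_{i=1}^m\det(L_iL_i^\top).
\]
The norm on $\calF^i_0/\calF^{i-1}_0$ is given by $|w|^2=w^\top(L_iL_i^\top)^{-1}w$, so the columns of $(L_iL_i^\top)^{1/2}$ form an orthonormal basis. As $\mu$ is the coordinate volume, the last product equals $e^{2g_\lam(0)}$. This proves the formula for $C_\lam$.

The same formula at $\lam(s)$ gives $f(s,s)=\log\kappa+2g_\lam(s)$. By \eqref{eq:factor} we have $W(t,s)=(-1)^nW(s,t)$. Since $\calN\equiv n \pmod 2$, the function $f$ is symmetric. Hence, by \eqref{eq:diag},
\[
\rho(\lam(s))=\partial_2f(s,s)=\frac12\,\frac{d}{ds}f(s,s)=\dot g_\lam(s).
\]
The argument can be started at any point of $\g$, so the proof is complete. \qed

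\section{Proof of Lemma \ref{l:cost}}\label{a:cost}

This is the classical argument by a field of extremals, see \cite[Chapter 17]{AS}. In coordinates, write $\lam=(x_0,p_0)$. For $p$ near $p_0$, define a function on $M$ by $\varphi^p_0(z)=\chi(z)\la p,z\ra$, where $\chi$ is a cutoff supported in the chart and equal to $1$ near $x_0$.

For $0\le t\le\eps$, with $\eps$ small and independent of $p$, the map $z\mapsto\pi\circ e^{t\vec H}(d_z\varphi^p_0)$ is $C^1$-close to the identity on a compact neighborhood of $\overline{M'}$. The method of characteristics then gives a solution $\varphi^p_t$ of $\partial_t\varphi+H(d\varphi)=0$ on $[0,\eps]\times M'$, with initial value $\varphi^p_0$, which is smooth in all variables including $p$. For $(x,p)$ near $\lam$, the geodesic with initial covector $(x,p)$ is one of its characteristics, and we may assume that it stays in $M'$ up to time $\eps$.

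Along any trajectory $x(\tau)$ of \eqref{eq:ocp} in $M'$, setting $h_a=\la d\varphi^p_\tau,X_a\ra$, we have
\[
\frac{d}{d\tau}\,\varphi^p_\tau(x(\tau))=\frac12\left(|u|^2-Q\right)-\frac12|u-h|^2 ,
\]
and $u=h$ on the characteristics. Thus, for $(x,p)$ near $\lam$ and $y\in M'$,
\begin{equation}\label{eq:calib}
S_t(x,y)\ge\varphi^p_t(y)-\la p,x\ra,\quad\text{with equality if } y=\pi\circ e^{t\vec H}(x,p).
\end{equation}

Since $W_\lam(t_0)\neq0$, the implicit function theorem gives a smooth map $p(t,x)$, defined near $(t_0,x_0)$, such that $p(t,x_0)=p_0$ and $\pi\circ e^{t\vec H}(x,p(t,x))=\g(t)$. The equality case of \eqref{eq:calib} shows that $c_t(x)$ is smooth there. For fixed $(t,x)$, the inequality shows that $z\mapsto c_t(z)-\la p(t,x),z\ra$ has a local maximum at $z=x$. Hence $d_xc_t=(x,p(t,x))$, which gives \eqref{eq:cost}. Since \eqref{eq:calib} holds on a neighborhood of $\lam$, the same $\eps$ works for all nearby covectors. \qed

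\end{document}
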